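\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{fact}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\HH}{\mathrm H}
\newcommand{\an}{\mathrm{an}}
\newcommand{\bd}{\mathbf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{\widetilde b}

\begin{document}
\title{Sharp bounds on the Betti numbers of semi-algebraic sets over valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact maximum of each rational Betti number of a closed semi-algebraic subset of Berkovich projective space, in terms of the dimension and the degrees of the defining inequalities. The maximum is given by a closed formula, and is the same for all characteristics of the field and of its residue field.

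We deduce a non-archimedean analogue of the theorem of Ole\u{\i}nik--Petrovski\u{\i}, Thom and Milnor. The Betti numbers of any Boolean combination of $s$ inequalities $|F|\le\lambda|G|$ of degree at most $d$ in $k$ variables add up to at most $(Csd)^k$, where $C$ is an absolute constant. We also make the bound of Basu and Patel for definable families effective, with a singly exponential constant. The proofs replace inequalities by generic complete intersections over larger valued fields, bound these by Hodge theory, and reach positive characteristic by tilting.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this article we find the largest possible value of each Betti number of a closed semi-algebraic subset of Berkovich projective space. From this we deduce singly exponential bounds for arbitrary semi-algebraic sets over algebraically closed valued fields. The earlier bound of Basu and Patel \cite{BP} contains an unspecified constant, which hides all dependence on the degrees and on the number of variables. Our results supply that dependence.

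We start by defining the numbers that occur in the answer.

\subsection{Combinatorial definitions}

We write $[s]=\{1,\dots,s\}$, and set $\binom ab=0$ unless $0\le b\le a$.

\begin{notation}
Let $\bd=(d_1,\dots,d_s)$ be a tuple of positive integers, $s\geq 1$. For $J\subset[s]$ put $d_J=\sum_{j\in J}d_j$, and put $D=d_{[s]}$. We denote by $E_c(\bd)$ the $c$-th elementary symmetric function of the $d_j$. For $k\ge1$ and $0\le i\le k$ we define
\[
B_i(k;\bd)=\sum_{\emptyset\ne J\subset[s]}(-1)^{s-|J|}\binom{|J|-1}{s-k+i}\binom{d_J-1}{k}.
\]
\end{notation}

These numbers have a geometric meaning (Lemma~\ref{lem:model}). Take $D$ hyperplanes in general position in $\bbP^k$, and color $d_j$ of them with color $j$. For $k-i\leq s$, consider the points that lie on hyperplanes of at least $k-i$ different colors. They form a \emph{star configuration} (cf.\ \cite{GHM}), and $B_i(k;\bd)$ is the $i$-th reduced Betti number of its Berkovich space. We have
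\[
B_k=0,\qquad B_{k-1}=\binom{D-1}{k},\qquad B_0=E_k(\bd)-1\ \text{ if }s\ge k,
\]
and $B_i=0$ for $i<k-s$.

\subsection{Brief History}

Ole\u{\i}nik and Petrovski\u{\i} \cite{PO}, Thom \cite{Thom} and Milnor \cite{Milnor} showed that the Betti numbers of a real algebraic subset of $\bbR^k$ defined in degree $d$ add up to $(O(d))^k$. Their bound was extended to sign conditions by Basu, Pollack and Roy \cite{BPR}, and to arbitrary Boolean combinations of inequalities by Gabrielov and Vorobjov \cite{GV}. Barone and Basu \cite{BB} separated the degree of an ambient variety from the degrees of the inequalities when counting components. For real plane curves the exact maximum is given by Harnack's theorem. We know of no exact formula valid in all dimensions and degrees.

Over a non-archimedean field, the natural space attached to a system of inequalities $|F|\le\lambda|G|$ is a subset of a Berkovich space. Hrushovski and Loeser \cite{HL} proved that such a set has the homotopy type of a finite simplicial complex, and that only finitely many homotopy types occur in a definable family (see also \cite{Ducros,Payne}). Basu and Patel \cite{BP} deduced that the $i$-th Betti numbers of the $0/1$ patterns of $n$ members of such a family, on a variety of dimension $k$, add up to at most $Cn^{k-i}$. Their constant $C$ comes from the finiteness theorem of \cite{HL}. That theorem rests on model-theoretic compactness and provides no estimate.

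More is known about sets defined by equations. The first Betti number of a smooth projective curve is at most its genus \cite[\S4.3]{Ber90}. Over local fields and over $\bbC((t))$, Berkovich \cite{Ber00,Ber09} identified the cohomology of the analytic space of a variety with a part of its \'etale or limit cohomology. These theorems are essential inputs below. We are not aware of an earlier bound, explicit in the degrees, for the higher Betti numbers of sets defined by inequalities.

\medskip
{\bf Outline of the paper:} The setting is fixed in \S\ref{subsec:sa} and the results are stated in \S\ref{subsec:new}. The method is described in \S\ref{subsec:outline}. After preparations in \S\ref{subsec:arr} and \S\ref{subsec:walls}, the results are proved in \S\S\ref{subsec:proof1}--\ref{subsec:proof3}. Appendix~\ref{sec:appendix} states the results from the literature that we use.

\section{Main results}

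\subsection{Semi-algebraic sets over valued fields}\label{subsec:sa}

Throughout, $K$ is an algebraically closed field, complete for a nontrivial non-archimedean absolute value. The definitions below make sense over any complete field $L$. If $S$ is a subset of an analytic space over $L$ and $L'$ is a complete extension of $L$, we write $S_{L'}$ for the preimage of $S$ over $L'$.

For a form $F$ of degree $d$ in $x_0,\dots,x_N$, we denote by $|F|$ the continuous function $|F(x)|/\max_a|x_a|^d$ on the compact space $\bbP^{N,\an}$.

\begin{definition}
An \emph{atom of degree $d\ge1$} on $\bbP^{N,\an}$ is an inequality
\[
|F|\le\max(\lambda_1|G_1|,\dots,\lambda_r|G_r|),
\]
where $F,G_1,\dots,G_r$ are forms of degree $d$, possibly zero, and $\lambda_l\in\bbR_{>0}$. It is \emph{simple} if $r=1$. Atoms on $\bbA^{N,\an}$ are defined in the same way, using polynomials of degree at most $d$ and no normalization. A \emph{positive formula} is built from atoms by conjunctions and disjunctions. A \emph{closed semi-algebraic set} is a set defined by a positive formula.
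\end{definition}

The equation $F=0$ is a simple atom. The inequality $|F|\le\eps$ is an atom, since $\max_a|x_a^d|=1$ on $\bbP^{N,\an}$.

We write $b_i(S)$ for the $i$-th singular Betti number of $S$ with rational coefficients, and $b(S)=\sum_ib_i(S)$. The reduced Betti numbers are $\tb_0=\max(b_0-1,0)$ and $\tb_i=b_i$ for $i>0$.

\subsection{New Results}\label{subsec:new}

\begin{theorem}[Exact bound for closed sets]\label{thm:exact}
Let $k\geq1$, and let $S\subset\bbP^{k,\an}_K$ be defined by a positive formula in $s$ atoms of degrees $d_1,\dots,d_s$. Then
\[
\tb_i(S)\le B_i(k;\bd)\qquad(0\le i\le k).
\]
For every $K$, $k$, $\bd$ and $i$, equality holds for some such $S$.
\end{theorem}

Neither the length of the formula nor the number of terms in an atom matters. For example, the set $\{|F|\le\lambda|G|\}$ defined by two forms of degree $d$ has reduced cohomology only in degree $k-1$, and its rank there is at most $\binom{d-1}{k}$. More generally, a set defined by $s<k$ atoms is connected and has no cohomology in degrees $0<i<k-s$. This is a Lefschetz theorem for inequalities.

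\begin{corollary}\label{cor:simple}
For $S$ as in Theorem~\ref{thm:exact},
\[
\tb_i(S)\le E_{k-i}(\bd)\frac{D^i}{i!},\qquad
\sum_i\tb_i(S)\le2^k\binom Dk\le\Big(\frac{6D}{k}\Big)^k.
\]
If instead $S\subset\bbA^{k,\an}_K$ is defined by a positive formula in atoms of degrees $d_1,\dots,d_s$, then $\sum_i\tb_i(S)\le2^k\binom{D+k}{k}$.
\end{corollary}

We now allow negations and an arbitrary ambient variety. In the next two theorems, $V\subset\bbA^N_K$ is a closed subvariety of dimension $k\ge1$, possibly singular or reducible. It is defined by polynomials of degree at most $d_0$, and $1\leq d_0\le d$. The letter $C$ always denotes an absolute constant, not necessarily the same at each occurrence.

\begin{theorem}[Bound for arbitrary semi-algebraic sets]\label{thm:general}
Let $S\subset V^\an$ be any Boolean combination of $s\geq1$ simple atoms of degree at most $d$. Then
\[
b(S)\le C^N\,d_0^{\,N-k}\,(sd)^k.
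\]
In particular $b(S)\le(Csd)^k$ when $V=\bbA^k$.
\end{theorem}

For $s\geq k$, the extremal set for $i=0$ in Theorem~\ref{thm:exact} can be placed in $\bbA^k$ and consists of $\binom skd^k$ points. So for fixed $k$ the order $(sd)^k$ is optimal.

\begin{theorem}[Effective bound for $0/1$ patterns]\label{thm:patterns}
Let $S_1,\dots,S_n\subset V^\an$ each be defined by a positive formula in at most $\ell$ simple atoms of degree at most $d$. For $\sigma\in\{0,1\}^n$ put
\[
\mathcal R(\sigma)=\bigcap_{\sigma_j=1}S_j\cap\bigcap_{\sigma_j=0}(V^\an\setminus S_j).
\]
Then for $0\le i\le k$,
\[
\sum_\sigma b_i(\mathcal R(\sigma))\le C^N\,d_0^{\,N-k}\,(k\ell d)^k\,n^{k-i}.
\]
\end{theorem}

This gives the constant $C_{\phi,V,W}$ of \cite[Theorem 2]{BP} explicitly. It depends neither on the field, nor on the parameter variety $W$, nor on the degrees in the parameters.

All our bounds are for rational coefficients, and the method says nothing about torsion. We claim exactness only in Theorem~\ref{thm:exact}.

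\section{Proofs of the main results}

\subsection{Outline of the methods}\label{subsec:outline}

Over the reals, bounds of this kind are usually proved as follows (see \cite{BPR}).
\begin{enumerate}[Step 1.]
\item Perturb the inequalities so that their boundaries, the \emph{walls}, are in general position.
\item Observe that an intersection of walls is a real algebraic set.
\item Bound the Betti numbers of that set by Morse theory.
\item Assemble these bounds by Mayer--Vietoris inequalities.
\end{enumerate}
Step 2 has no obvious analogue, since the wall $\{|F|=\rho|G|\}$ is not an algebraic variety over $K$. We proceed as follows.
\begin{enumerate}[Step 1$'$.]
\item We thicken each atom, as in \cite{BP}, and replace its right side by one form with transcendental coefficients. The thickened and perturbed set has Betti numbers at least as large as the original.
\item We choose $\rho$ outside the divisible hull of the value group. The wall then has the cohomology of the \emph{algebraic} hypersurface $F=\tau G$ over a larger field, in which $|\tau|=\rho$. Intersections of walls become generic complete intersections.
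\item In characteristic $0$, the Betti numbers of the Berkovich space of a smooth complete intersection are bounded by the coherent cohomology of its structure sheaf.
\item Each stratum of the arrangement of walls therefore has compactly supported cohomology in essentially one degree, like a cell. This lets us replace the Mayer--Vietoris inequalities by an exact computation.
\end{enumerate}
Characteristic $p$ is reduced to characteristic $0$ by tilting. The comparison of hypersurfaces across tilting is due to Scholze \cite{Scholze}. We use it in the opposite direction, in which the degrees can be kept fixed.

For compact spaces we use sheaf cohomology with rational coefficients. On semi-algebraic sets it agrees with singular cohomology, by Theorem~\ref{fact:HL}.

\subsection{Spherical arrangements}\label{subsec:arr}

Let $W_1,\dots,W_s$ be closed subsets of a compact Hausdorff space $X$. Put
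\[
W_J=\bigcap_{j\in J}W_j,\qquad W_\emptyset=X,\qquad W_J^\circ=W_J\setminus\bigcup_{j\notin J}W_j.
\]
The sets $W_J^\circ$ are the \emph{strata}. Let $Y_c$ be the set of points that lie on at least $c$ of the $W_j$. A closed set $S\subset X$ is \emph{adapted} if $S\cap W_J^\circ$ is open and closed in $W_J^\circ$ for every $J$.

\begin{definition}
Let $k\ge1$. The arrangement $(W_j)$ is \emph{$k$-spherical} if:
\begin{enumerate}[(i)]
\item $X$ has the cohomology of a point;
\item $W_J=\emptyset$ for $|J|>k$;
\item for $1\le|J|\le k$, the set $W_J$ is nonempty, and its reduced cohomology is finite-dimensional and concentrated in degree $k-|J|$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cells}
Let $(W_j)$ be $k$-spherical.
\begin{enumerate}[(a)]
\item $\HH^*_c(W_J^\circ)$ is finite-dimensional and concentrated in degree $k-|J|$. The only exception is that, when $s<k$, we also have $\HH^0_c(W_{[s]}^\circ)=\bbQ$.
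\item For $0\le c\le\min(s,k)$, the reduced cohomology of $Y_c$ is concentrated in degree $k-c$.
\item Let $S$ be adapted and $0\le i\le k$. If $k-i\le s$, then $b_i(S)\le b_i(Y_{k-i})$. If $k-i>s$, then $\tb_i(S)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $m=k-|J|\ge0$. Consider the spectral sequence \eqref{eq:closedMV}. Its terms with $q>0$ vanish unless $p+q=m$, and its terms with $q=0$ vanish for $p>m$. The sets $W_I$ occurring in column $p$ are connected if $p<m$, and nonempty if $p=m$. So in degrees $p<m$, the row $q=0$ has the same cohomology as the augmented cochain complex of the simplex on $[s]\setminus J$. That complex is exact unless $J=[s]$, in which case it is $\bbQ$ in degree $0$.

(b) The strata in $Y_c$ have compactly supported cohomology in degrees $\le k-c$. Those in $X\setminus Y_c$ have $|J|<c\le s$, so their compactly supported cohomology lies in degrees $>k-c$. Now use the exact sequence of the pair $(X,Y_c)$ and condition (i).

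(c) The compactly supported cohomology groups of $W_J^\circ\cap S$ and of $W_J^\circ\setminus S$ are direct summands of those of $W_J^\circ$. Suppose $c=k-i\le s$. Filtering by strata and using (a), we get
\[
\HH^i_c(S\setminus Y_c)=0,\qquad \HH^{i+1}_c(Y_c\setminus S)=0.
\]
Hence $\HH^i(S)\to\HH^i(S\cap Y_c)$ is injective and $\HH^i(Y_c)\to\HH^i(S\cap Y_c)$ is surjective. If $k-i>s$, the only stratum that can contribute in degree $i$ is $W_{[s]}^\circ$. It does so only for $i=0$, with dimension at most $1$.
\end{proof}

We will use the following form of inclusion--exclusion. For sets $A_1,\dots,A_s$ and $c\ge1$, the indicator function of the points lying in at least $c$ of them is
\begin{equation}\label{eq:IE}
\sum_{|J|\ge c}(-1)^{|J|-c}\binom{|J|-1}{c-1}\mathbf 1_{\bigcap_{j\in J}A_j}.
\end{equation}
The compactly supported Euler characteristic $\chi_c$ is additive over strata, so it may be applied to this identity. For a $k$-spherical arrangement and $1\le c=k-i\le s$, Lemma~\ref{lem:cells}(b) then gives
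\begin{equation}\label{eq:euler}
\tb_i(Y_c)=(-1)^{i+1}+\sum_{c\le|J|\le k}\binom{|J|-1}{c-1}(-1)^{k-|J|}\chi(W_J).
\end{equation}

We now construct the extremal example. Choose $D$ hyperplanes in general position in $\bbP^k_K$, and divide them into groups of sizes $d_1,\dots,d_s$. Let $M_j\subset\bbP^{k,\an}_K$ be the union of the $j$-th group.

\begin{lemma}\label{lem:model}
The arrangement $(M_j)$ is $k$-spherical, and has the following properties.
\begin{enumerate}[(a)]
\item For $|J|\le k$ we have $\chi(M_J)=\chi(Z,\cO_Z)$, where $Z\subset\bbP^k$ is any complete intersection of multidegree $(d_j)_{j\in J}$.
\item For $1\le c=k-i\le s$, the set $Y_c$ of this arrangement has $\tb_i(Y_c)=B_i(k;\bd)$.
\item $B_i(k;\bd)\le E_{k-i}(\bd)\binom{D-k+i}{i}$ for $0\le i\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Projective spaces are contractible, so $n\ge1$ hyperplanes in general position form a $k$-spherical arrangement. By Lemma~\ref{lem:cells}(a), their complement has compactly supported cohomology only in degree $k$. Its Euler characteristic is
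\[
\sum_{m\le k}(-1)^m\binom nm=(-1)^k\binom{n-1}k=\chi(\bbP^k,\cO(-n)).
\]
This applies to $U_I=\bbP^{k,\an}\setminus\bigcup_{j\in I}M_j$, with $n=d_I$, for every $I\neq\emptyset$.

The set $M_J$ is nonempty exactly when $|J|\le k$. Its complement is $\bigcup_{j\in J}U_{\{j\}}$. By \eqref{eq:openMV}, this complement has no compactly supported cohomology in degrees $\le k-|J|$. So $M_J$ has no reduced cohomology below degree $k-|J|$. It has none above that degree, since it is a variety of dimension $k-|J|$. Thus $(M_j)$ is $k$-spherical.

(a) By inclusion--exclusion and the Koszul resolution,
\[
\chi(M_J)=\sum_{I\subset J}(-1)^{|I|}\chi_c(U_I)=\sum_{I\subset J}(-1)^{|I|}\chi(\cO(-d_I))=\chi(\cO_Z).
\]

(b) A point lies outside $Y_c$ exactly when it lies in at least $s-c+1$ of the sets $U_{\{j\}}$. By \eqref{eq:IE},
\[
1-\chi(Y_c)=\sum_{J\neq\emptyset}(-1)^{|J|-s+c-1}\binom{|J|-1}{s-c}(-1)^k\binom{d_J-1}{k}.
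\]
Multiplying by $(-1)^{i+1}$ and using Lemma~\ref{lem:cells}(b) gives the formula.

(c) By its definition, $B_i=0$ unless $D>k$ and $1\le c=k-i\le s$. In that case, stratify $Y_c$ using all $D$ hyperplanes. Only the $i$-dimensional strata contribute to $\HH^i$, and there are $E_c(\bd)$ of them. Each is the complement of $D-c$ hyperplanes in general position in $\bbP^i$, and contributes at most $\binom{D-c-1}{i}$.
\end{proof}

\subsection{Walls and complete intersections}\label{subsec:walls}

The next proposition carries out Steps $1'$ and $2'$. It holds in every characteristic.

\begin{proposition}\label{prop:walls}
Let $X\subset\bbP^{N,\an}_K$ be closed semi-algebraic. Let $S\subset X$ be cut out by a positive formula in atoms of degrees $d_1,\dots,d_s$. There exist a complete subfield $K_0\subset K$ over which $X$ is defined, a complete extension $L$ of $K_0$, and closed sets $W_1,\dots,W_s,S'\subset X_L$ with the following properties.
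\begin{enumerate}[(1)]
\item $S'$ is adapted to $(W_j)$, and $b_i(S)\le b_i(S')$ for all $i$.
\item For each $J\subset[s]$ there are a complete extension $L_J$ of $L$ and forms $\Phi_j$ of degree $d_j$ over $L_J$, $j\in J$, such that
\[
\HH^*(W_J)\cong\HH^*\big(X_{L_J}\cap\{\Phi_j=0,\ j\in J\}\big).
\]
The coefficients of these forms, taken together, are algebraically independent over $K_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write the atoms as $|F_j|\le\max_l\lambda_{jl}|G_{jl}|$.

\emph{Making the value group countable.} Let $K_0$ range over the closures of the countable, algebraically closed, nontrivially valued subfields of $K$ that contain all coefficients defining $X$ and $S$. Then $S$ is the inverse limit of the corresponding compact sets over the fields $K_0$. Since $\HH^*(S)$ is finite-dimensional, continuity (\S\ref{app:coh}) shows that the cohomology of one of these sets surjects onto it. We may therefore replace $K$ by such a field $K_0$. Then $|K^\times|$ is countable.

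\emph{Thickening.} For $\rho>1$ and $\eps>0$, let $S^{\rho,\eps}\subset X$ be defined by the same formula as $S$, with the atoms replaced by
\[
|F_j|\le\rho\, m_j,\qquad m_j=\max\big(\eps,\max_l\lambda_{jl}|G_{jl}|\big).
\]
These compact sets decrease to $S$ as $\rho\to1$ and $\eps\to0$. Fix $\rho$ and $\eps$ such that $\HH^*(S^{\rho,\eps})\to\HH^*(S)$ is surjective.

\emph{Generic forms.} Introduce indeterminates $t_{jl}$ and $v_{j\nu}$, where $x^\nu$ ranges over the monomials of degree $d_j$. Let $L$ be the completion of $K(t,v)$ for the Gauss norm with $|t_{jl}|=\lambda_{jl}$ and $|v_{j\nu}|=\eps$. Put
\[
G_j=\sum_lt_{jl}G_{jl}+\sum_\nu v_{j\nu}x^\nu.
\]
The projection $\pi:X_L\to X$ has a section $\iota$, which sends $x$ to the point given by the same Gauss norm on $\mathcal H(x)[t,v]$. This section is continuous. Indeed, the value at $\iota(x)$ of a polynomial in $t,v$ and the coordinates is a maximum of finitely many continuous functions of $x$. We have
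\begin{equation}\label{eq:section}
|G_j|\circ\iota=m_j,\qquad |G_j|\le m_j\circ\pi.
\end{equation}

The group $|L^\times|$ is countable. So we can choose $\rho_1,\dots,\rho_s\in(1,\rho)$ such that no nontrivial product $\prod_j\rho_j^{n_j}$, $n_j\in\mathbb Z$, lies in $|L^\times|$. Define $S'\subset X_L$ by the same formula as $S$, with the atoms $|F_j|\le\rho_j|G_j|$. Put
\[
W_j=X_L\cap\{|F_j|=\rho_j|G_j|\}.
\]
On $W_J^\circ$ the new atoms with $j\in J$ are true, and the others have locally constant truth value. So $S'$ is adapted. Since the formula is positive, \eqref{eq:section} gives maps
\[
S\xrightarrow{\ \iota\ }S'\xrightarrow{\ \pi\ }S^{\rho,\eps}
\]
whose composite is the inclusion. Hence $\HH^*(S')\to\HH^*(S)$ is surjective, which proves (1).

\emph{The walls.} Let $L_J$ be the affinoid algebra over $L$ of the polyannulus $\{|\tau_j|=\rho_j,\ j\in J\}$. By the choice of the $\rho_j$, it is a field \cite[\S2.1]{Ber90}. Put
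\[
\Phi_j=F_j-\tau_jG_j.
\]
The coefficient of $x^\nu$ in $\Phi_j$ is $-\tau_jv_{j\nu}$ plus an element of $K(t,\tau)$. These coefficients are therefore algebraically independent over $K$.

The compact set $X_{L_J}\cap\{\Phi_j=0,\ j\in J\}$ projects into $W_J$. We compute the fiber over $x\in W_J$. The points of $X_{L_J}$ above $x$ form the polyannulus $\{|\tau_j|=\rho_j\}$ over $\mathcal H(x)$. If $G_j(x)\ne0$, the equation $\Phi_j=0$ sets $\tau_j$ equal to $(F_j/G_j)(x)$, which has absolute value $\rho_j$. If $G_j(x)=0$, then $F_j(x)=0$ as well, and the equation imposes no condition.

Thus the fiber is a polyannulus over $\mathcal H(x)$ in the remaining variables, each of prescribed absolute value. It is nonempty, and it contracts to its Gauss point \cite[\S6.1]{Ber90}. The Vietoris--Begle theorem now gives (2).
\end{proof}

The fields $L_J$ are not algebraically closed. The following lemma deals with this.

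\begin{lemma}\label{lem:galois}
Let $S\subset\bbP^{N,\an}_L$ be closed semi-algebraic, and let $\overline L$ be a completed algebraic closure of $L$. Then $b_i(S)\le b_i(S_{\overline L})$ for all $i$.
\end{lemma}

\begin{proof}
The space $S_{\overline L}$ is the inverse limit of the $S_{L'}$, with $L'/L$ finite and normal. Each $S_{L'}\to S$ is the quotient by a finite group, so it is injective on rational cohomology. Now apply continuity.
\end{proof}

We turn to Step $3'$. Over $p$-adic fields and over $\bbC((t))$, the next statement is a direct consequence of Berkovich's theorems. Model theory extends it to all fields of characteristic $0$.

\begin{proposition}\label{prop:hodge}
Let $L$ be a complete, nontrivially valued field of characteristic $0$. Let $Z\subset\bbP^k_L$ be a smooth complete intersection. Then for all $q$,
\[
b_q(Z^\an)\le\dim\HH^q(Z,\cO_Z).
\]
\end{proposition}

\begin{proof}
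By Lemma~\ref{lem:galois} we may assume that $L$ is algebraically closed. The right side depends only on $k$, $q$ and the multidegree. By Theorem~\ref{fact:definable}, the existence of a smooth complete intersection of this multidegree with a given value of $b_q$ is expressed by a first-order sentence. The theory of algebraically closed, nontrivially valued fields is complete once both characteristics are fixed. It is also model complete, so such a field is an elementary substructure of its completion. This leaves two cases.

\emph{Residue characteristic $p>0$.} We may assume that $L=\bbC_p$ and that $Z$ is defined over a finite extension of $\bbQ_p$. By Theorem~\ref{fact:comparison}(a), the space $\HH^q(Z^\an,\bbQ_p)$ embeds in $\HH^q_{\text{\'et}}(Z,\bbQ_p)$. Its image $H$ is fixed by an open subgroup of the Galois group. Consider the Hodge--Tate decomposition \cite{Faltings}
\[
\HH^q_{\text{\'et}}(Z,\bbQ_p)\otimes\bbC_p\cong\bigoplus_j\HH^{q-j}(Z,\Omega^j_Z)(-j).
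\]
For $j\ne0$, the module $\bbC_p(-j)$ has no nonzero invariants under an open subgroup \cite{Tate}. So $H\otimes\bbC_p$ embeds in the summand $\HH^q(Z,\cO_Z)$.

\emph{Residue characteristic $0$.} We may assume that $L$ is the completed field of complex Puiseux series, and that $Z$ is defined over a finite extension of $\bbC(t)$. By Theorem~\ref{fact:comparison}(b), the space $\HH^q(Z^\an,\bbQ)$ is the weight zero subspace of the limit mixed Hodge structure. This subspace is of type $(0,0)$, so its complexification embeds in $\mathrm{Gr}^0_F$. The latter has dimension $\dim\HH^q(Z,\cO_Z)$ \cite{Steenbrink}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}\label{subsec:proof1}

\emph{Sharpness.} Each $M_j$ is defined by one equation of degree $d_j$. For $1\le k-i\le s$, the set $Y_{k-i}$ of the arrangement $(M_j)$ is defined by a positive formula in these $s$ equations. It attains the bound by Lemma~\ref{lem:model}(b). For all other $i$ the bound is $0$, and is attained by $\bbP^{k,\an}$.

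\medskip
\emph{The upper bound in characteristic $0$.} Apply Proposition~\ref{prop:walls} with $X=\bbP^{k,\an}$. The forms $\Phi_j$, $j\in J$, are generic. So they have no common zero if $|J|>k$, and otherwise they define a smooth complete intersection $Z_J$ of dimension $k-|J|$.

If $|J|<k$, then $\HH^0(\cO_{Z_J})$ is one-dimensional, and $\HH^q(\cO_{Z_J})=0$ for $q\ne0,k-|J|$. Proposition~\ref{prop:hodge} therefore shows that $(W_j)$ is $k$-spherical. Together with Lemma~\ref{lem:model}(a), it also gives
\begin{equation}\label{eq:compare}
(-1)^{k-|J|}\chi(W_J)\le(-1)^{k-|J|}\chi(\cO_{Z_J})=(-1)^{k-|J|}\chi(M_J)
\end{equation}
for all $|J|\le k$.

If $k-i>s$ or $i=k$, then $\tb_i(S')=0$ by Lemma~\ref{lem:cells}(c). Otherwise the same lemma gives $\tb_i(S')\le\tb_i(Y_{k-i})$. In \eqref{eq:euler}, each term $(-1)^{k-|J|}\chi(W_J)$ has a positive coefficient. So by \eqref{eq:compare}, the number $\tb_i(Y_{k-i})$ is at most the corresponding number for $(M_j)$, which is $B_i(k;\bd)$. Since $b_i(S)\le b_i(S')$, the bound follows.

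\medskip
\emph{The upper bound in characteristic $p$.} Multiply the forms in each atom by a common scalar, so that all their coefficients lie in the valuation ring $K^\circ$. The set $S$ is the decreasing intersection, as $\eps\to0$, of the sets $S^\eps$ defined by the atoms
\begin{equation}\label{eq:atom}
|F_j|\le\max\big(\eps,\max_l\lambda_{jl}|G_{jl}|\big).
\end{equation}
By continuity it suffices to bound the Betti numbers of each $S^\eps$.

Choose $\varpi\in K$ with $0<|\varpi|<1$, such that $|\varpi|\le\eps$ and $|\varpi|\lambda_{jl}\le\eps$ for all $j,l$. Let $K^\sharp$ be the untilt of $K$ with $|p|=|\varpi|$. Let $\pi_m:\bbP^{k,\an}_K\to\bbP^{k,\an}_{K^\sharp}$, $m\ge0$, be the maps of Theorem~\ref{fact:tilt}.

For a form $F=\sum_\nu a_\nu x^\nu$ over $K^\circ$, put
\[
F^{(m)}=\sum_\nu\big(a_\nu^{1/p^m}\big)^\sharp x^\nu.
\]
This is a form over $K^\sharp$ \emph{of the same degree as $F$}. Represent a point $x$ by coordinates with $\max_a|x_a|=1$. The map $\sharp$ is multiplicative, and is additive modulo $p$ on the valuation ring. So
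\[
F^{(m)}(\pi_mx)\equiv\big(F(x)^{1/p^m}\big)^\sharp\pmod p,
\]
and therefore
\begin{equation}\label{eq:congruence}
\max\big(|F^{(m)}|(\pi_mx),|p|\big)=\max\big(|F|(x)^{1/p^m},|p|\big).
\end{equation}
Since $|p|\le|\varpi|^{1/p^m}$, both $|p|$ and $|p|\lambda_{jl}^{1/p^m}$ are at most $\eps^{1/p^m}$. It follows from \eqref{eq:congruence} that \eqref{eq:atom} holds at $x$ if and only if
\[
|F_j^{(m)}|\le\max\big(\eps^{1/p^m},\max_l\lambda_{jl}^{1/p^m}|G_{jl}^{(m)}|\big)
\]
holds at $\pi_mx$. This last inequality is a single atom of degree $d_j$ over $K^\sharp$.

Let $S^{(m)}\subset\bbP^{k,\an}_{K^\sharp}$ be defined from these atoms by the same formula as $S$. Then $S^\eps=\pi_m^{-1}(S^{(m)})$ for every $m$. By Theorem~\ref{fact:tilt} we get $S^\eps=\varprojlim_mS^{(m)}$, and so
\[
\HH^i(S^\eps)=\varinjlim_m\HH^i(S^{(m)}).
\]
The field $K^\sharp$ has characteristic $0$, so $\tb_i(S^{(m)})\le B_i(k;\bd)$ for all $m$. The same bound therefore holds for $S^\eps$. \qed

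\subsection{Proof of Corollary~\ref{cor:simple}}

The first inequality follows from Lemma~\ref{lem:model}(c). Since $E_c(\bd)\le\binom Dc$, that lemma also gives\[
B_i(k;\bd)\le\binom D{k-i}\binom{D-k+i}i=\binom ki\binom Dk.
\]
Now sum over $i$.

In the affine case, every compact subset of $S$ lies in a cube $\{|x_a|\le R,\ 1\le a\le k\}$. So the homology of $S$ is the direct limit of the homology of its intersections with cubes. Such an intersection is defined in $\bbP^{k,\an}$ by the homogenized atoms and the $k$ linear atoms $|x_a|\le R|x_0|$. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

Fix $R>0$, and let $X$ be the intersection of $V^\an$ with the cube of radius $R$. As above, it suffices to bound $b(S\cap X)$ independently of $R$. We first treat positive formulas.

\begin{proposition}\label{prop:variety}
If $T\subset X$ is cut out by a positive formula in $s$ atoms of degree at most $d$, then
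\[
b(T)\le C^N\,d_0^{\,N-k}\,d^k\sum_{j\le k}\binom sj.
\]
\end{proposition}

\begin{proof}
The set $V$ is the zero set of $N+1$ general linear combinations of its defining polynomials. The cube is defined by the atoms $|x_a^{d_0}|\le R^{d_0}|x_0^{d_0}|$. So $X$ is defined in $\bbP^{N,\an}$ by $2N+1$ atoms of degree $d_0$.

Homogenize the $s$ atoms to degree $d$, and apply Proposition~\ref{prop:walls} to $T\subset X$. Filtering the resulting adapted set by strata, and using \eqref{eq:closedMV}, we obtain
\[
b(T)\le\sum_J\dim\HH^*_c(W_J^\circ)\le\sum_J\sum_{I\supset J}b(W_I)=\sum_I2^{|I|}b(W_I).
\]

Let $|I|=j$. The space $W_I$ has the cohomology of the intersection of $X_{L_I}$ with $j$ generic hypersurfaces. This intersection is empty if $j>k$. Otherwise it lies in an affine variety of dimension at most $k-j$, so $b_i(W_I)=0$ for $i>k-j$.

The intersection is defined by $2N+1$ atoms of degree $d_0$ and $j$ atoms of degree $d$. There are at most $3N+1$ atoms in all, and their degrees add up to at most $(3N+1)d$. For $i\le k-j$, Lemma~\ref{lem:galois} and the first inequality of Corollary~\ref{cor:simple} give
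\[
\tb_i(W_I)\le2^{3N+1}d^{\,j}d_0^{\,N-i-j}\,\frac{(3N+1)^id^{\,i}}{i!}\le(2e)^{3N+1}d_0^{\,N-k}d^k.
\]
The last step uses $i+j\le k$ and $d_0\le d$. Summing over $i$ and $I$ proves the proposition.
\end{proof}

To remove negations we use a continuous function that measures the failure of an atom, as in \cite{BP}. For a simple atom $|F|\le\lambda|G|$ on affine space, put
\[
h=\begin{cases}
0&\text{where }|F|\le\lambda|G|,\\
\min\Big(|F|,\dfrac{|F|}{\lambda|G|}-1\Big)&\text{elsewhere},
\end{cases}
\]
with the quotient read as $+\infty$ where $G=0$. Then $h$ is continuous, and vanishes exactly where the atom holds. For $t>0$,
\begin{equation}\label{eq:levels}
\begin{aligned}
\{h\le t\}&=\{|F|\le\max(t,(1+t)\lambda|G|)\},\\
\{h\ge t\}&=\{t\le|F|\}\cap\{(1+t)\lambda|G|\le|F|\}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $h_1,\dots,h_s$ be the functions attached to the atoms of $S$. For some $\mathcal E\subset\{0,1\}^s$, the set $S\cap X$ is the union over $\sigma\in\mathcal E$ of the sets
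\[
\{x\in X: h_j=0\text{ if }\sigma_j=1,\ h_j>0\text{ if }\sigma_j=0\}.
\]
Let $T_{\delta,\eps}$ be the union obtained by replacing $h_j=0$ with $h_j\le\eps$, and $h_j>0$ with $h_j\ge\delta$. Put
\[
T=T_{\delta_0,\eps_0}\cup\dots\cup T_{\delta_k,\eps_k}.
\]

By Theorem~\ref{fact:HL}, the space $X$ deformation retracts onto a compact real semi-algebraic set $\Sigma$ of dimension at most $k$. We may require the homotopy to preserve the absolute values of all polynomials in the atoms, and hence the $h_j$. The $h_j$ are then semi-algebraic on $\Sigma$. Moreover $S\cap X\simeq S\cap\Sigma$, and $T\simeq T\cap\Sigma$ for every choice of the parameters.

By Theorem~\ref{fact:GV}, the parameters can be chosen so that $b_i(S\cap X)\le b_i(T)$ for all $i\le k$. The higher Betti numbers of $S\cap X$ vanish. By \eqref{eq:levels}, the set $T$ is cut out by a positive formula in at most $6ks$ atoms of degree at most $d$. Since $\sum_{j\le k}\binom{6ks}{j}\le(6es)^k$, Proposition~\ref{prop:variety} gives
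\begin{equation}\label{eq:cube}
b(S\cap X)\le C^N\,d_0^{\,N-k}\,(sd)^k.\qedhere
\end{equation}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:patterns}}\label{subsec:proof3}

We follow the reduction of \cite{Basu,BP}, and then apply \eqref{eq:cube}. It is again enough to work inside the compact set $X$. Take $\Sigma\subset X$ as above, for all the polynomials defining the sets $S_j$.

In the formula for $S_j$, replace each atom by its function $h$, each conjunction by a maximum and each disjunction by a minimum. The result is a continuous function $g_j\ge0$ with zero set $S_j$. For $0\leq\eps<\delta$ define subsets of $\Sigma$ by
\begin{align*}
A_\sigma(\delta,\eps)&=\{g_j\le\eps\text{ if }\sigma_j=1,\ g_j\ge\delta\text{ if }\sigma_j=0\},\\
U_\sigma&=\{g_j<\eps\text{ if }\sigma_j=1,\ g_j>\delta\text{ if }\sigma_j=0\}.
\end{align*}
Choose $\delta>0$ small, and then $\eps>0$ small. By the conic structure of real semi-algebraic sets \cite{BPRbook}, the inclusions
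\[
A_\sigma(2\delta,0)\subset A_\sigma(\delta,0)\subset\mathcal R(\sigma)\cap\Sigma,\qquad A_\sigma(\delta,0)\subset A_\sigma(\delta,\eps)
\]
are homotopy equivalences. Since $A_\sigma(2\delta,0)\subset U_\sigma\subset A_\sigma(\delta,\eps)$, it follows that
\[
b_i(\mathcal R(\sigma)\cap X)\le b_i(U_\sigma).
\]

Let $O_1,\dots,O_{2n}$ be the open subsets $\{g_j\ne\eps\}$ and $\{g_j\ne\delta\}$ of $\Sigma$. The sets $U_\sigma$ are disjoint, and are open and closed in $\bigcap_aO_a$. So $\sum_\sigma b_i(U_\sigma)\le b_i(\bigcap_aO_a)$.

By \eqref{eq:levels}, a union of at most $k$ of the $O_a$ is the trace on $\Sigma$ of a Boolean combination of at most $4k\ell$ simple atoms. It is homotopy equivalent to the subset of $X$ defined by that combination. By \eqref{eq:cube}, its total Betti number is at most $C^Nd_0^{\,N-k}(4k\ell d)^k$, and so is $b(\Sigma)$. The theorem now follows from \eqref{eq:MVineq} with $m=2n$. \qed

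\appendix
\section{}\label{sec:appendix}

\subsection{Review of cohomology}\label{app:coh}

Coefficients are in $\bbQ$. We use the following facts about sheaf cohomology of compact Hausdorff spaces \cite{Bredon}.
\begin{enumerate}[1.]
\item (Continuity) $\HH^*(\varprojlim X_\alpha)=\varinjlim\HH^*(X_\alpha)$ for a cofiltered system. This includes decreasing intersections.
\item (Vietoris--Begle) A continuous surjection whose fibers have the cohomology of a point induces an isomorphism on cohomology.
\item If a finite group $G$ acts on $X$, then $\HH^*(X/G)=\HH^*(X)^G$.
\item If $Y\subset X$ is closed, there is a long exact sequence relating $\HH^*_c(X\setminus Y)$, $\HH^*_c(X)$ and $\HH^*_c(Y)$. This holds for locally compact $X$ as well.
\end{enumerate}
In the notation of \S\ref{subsec:arr}, there is a Mayer--Vietoris spectral sequence
\begin{equation}\label{eq:closedMV}
E_1^{p,q}=\bigoplus_{I\supset J,\ |I\setminus J|=p}\HH^q(W_I)\ \Longrightarrow\ \HH^{p+q}_c(W_J^\circ).
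\end{equation}
For finitely many open sets $U_j$ there is also
\begin{equation}\label{eq:openMV}
E_1^{-p,q}=\bigoplus_{|I|=p+1}\HH^q_c\Big(\bigcap_{j\in I}U_j\Big)\ \Longrightarrow\ \HH^{q-p}_c\Big(\bigcup_jU_j\Big).
\end{equation}

Now let $\Sigma$ be a compact real semi-algebraic set of dimension at most $k$. For open semi-algebraic subsets $O_1,\dots,O_m$ of $\Sigma$ and $0\le i\le k$, induction on $m$ with the Mayer--Vietoris sequence gives
\begin{equation}\label{eq:MVineq}
b_i\Big(\bigcap_aO_a\Big)\le\sum_{1\le|J|\le k-i}b_{i+|J|-1}\Big(\bigcup_{a\in J}O_a\Big)+\binom m{k-i}b_k(\Sigma).
\end{equation}
See \cite[Proposition 7.33]{BPRbook} and \cite[\S3.2]{BP}.

\begin{fact}[{\cite[Lemma 1.9 and Theorem 1.10(i)]{GV}}]\label{fact:GV}
Let $h_1,\dots,h_s\ge0$ be continuous semi-algebraic functions on $\Sigma$. Let $S\subset\Sigma$ be a union of sets, each given by imposing one of the conditions $h_j=0$, $h_j>0$ for every $j$. Form $T_{\delta,\eps}\subset\Sigma$ by replacing these conditions with $h_j\le\eps$ and $h_j\ge\delta$ respectively. If $m\ge1$ and
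\[
0<\eps_0\ll\delta_0\ll\dots\ll\eps_m\ll\delta_m\ll1,
\]
then $b_i(S)\le b_i\big(\bigcup_{l=0}^mT_{\delta_l,\eps_l}\big)$ for $0\le i\le m$.
\end{fact}

\subsection{Recollections from Hrushovski--Loeser}

\begin{fact}[{\cite[Theorem 11.1.1 and \S14.2]{HL}}]\label{fact:HL}
Every semi-algebraic subset of the analytic space of a quasi-projective variety of dimension $k$ has the homotopy type of a finite simplicial complex of dimension at most $k$.

Suppose that $X$ is such a set in $\bbA^{N,\an}_K$, that $X$ is compact, and that $f_1,\dots,f_r$ are polynomials. Then there is a strong deformation retraction of $X$ onto a subset $\Sigma$ which preserves the functions $|f_j|$. The set $\Sigma$ is homeomorphic to a compact real semi-algebraic set of dimension at most $k$, on which the $|f_j|$ are semi-algebraic.
\end{fact}

\begin{fact}[{\cite[\S11.7 and \S\S14.1--14.3]{HL}}]\label{fact:definable}
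Let $(Z_u)_{u\in Y}$ be a family of projective varieties defined over $\bbQ$. Fix a residue characteristic and integers $q,m$. There is a formula $\theta(u)$ in the language of valued fields with the following property. For every $K$ of characteristic $0$ with that residue characteristic, and every $u\in Y(K)$,
\[
b_q(Z_u^\an)=m\iff K\models\theta(u).
\]
\end{fact}

We recall how this form of the statement is obtained. By \cite[\S11.7]{HL}, the stable completion of $Z_u$ retracts onto a skeleton, uniformly definably in $u$. The skeleton is definably homeomorphic to a definable subset of a power of the value group with $\infty$ adjoined. By \cite[\S\S14.1--14.2]{HL}, the space $Z_u^\an$ is homotopy equivalent to the set of real points of that subset.

The value group is stably embedded. So these subsets are fibers of a single rational semilinear family, at parameters definably related to $u$. Truncating the coordinates at a large value does not change their Betti numbers, and makes them compact polyhedra. The parameter space of a semilinear family of compact polyhedra has a finite semilinear partition, on each part of which the fibers have polyhedral decompositions of constant combinatorial type. Hence the Betti numbers are definable functions of $u$.

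\subsection{Comparison theorems and tilting}

\begin{fact}[Berkovich]\label{fact:comparison}\
\begin{enumerate}[(a)]
\item \cite[Theorem 1.1]{Ber00} Let $Z$ be smooth and projective over a finite extension $E$ of $\bbQ_p$. The natural map
\[
\HH^q(Z^\an_{\bbC_p},\bbQ_p)\longrightarrow\HH^q_{\text{\rm\'et}}(Z_{\overline E},\bbQ_p)
\]
is injective. Its image consists of the vectors fixed by some open subgroup of the Galois group.
\item \cite{Ber09} Let $Z$ be smooth and projective over a finite extension of $\bbC(t)$, with a chosen place above $t=0$. The rational cohomology of its analytic space over the completed Puiseux field is the weight zero subspace of the limit mixed Hodge structure at that place.
\end{enumerate}
\end{fact}

Suppose finally that $K$ has characteristic $p$, and let $\varpi\in K$ satisfy $0<|\varpi|<1$. The \emph{untilt}
\[
K^\sharp=\big(W(K^\circ)/(p-[\varpi])\big)[1/p]
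\]
is a complete algebraically closed field of characteristic $0$, with $|p|=|\varpi|$ \cite{FF,KL}. There is a multiplicative map $a\mapsto a^\sharp$ from $K$ to $K^\sharp$ which preserves absolute values. It induces a ring isomorphism $K^\circ/\varpi\cong(K^\sharp)^\circ/p$. The same construction applies compatibly to the complete algebraically closed extensions of $K$.

\begin{fact}[{\cite[Theorem 8.5]{Scholze}, restricted to points of rank one}]\label{fact:tilt}
The maps
\[
\pi_m(x_0:\dots:x_k)=\big((x_0^{1/p^m})^\sharp:\dots:(x_k^{1/p^m})^\sharp\big)
\]
are surjective, and induce a homeomorphism
\[
\bbP^{k,\an}_K\cong\varprojlim_m\bbP^{k,\an}_{K^\sharp}.
\]
The transition maps raise each coordinate to the $p$-th power.
\end{fact}

\end{document}
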